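\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\Rd}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Widths of shape resonances for smooth potentials]
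{Widths of shape resonances for smooth and for generic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider semiclassical Schr\"odinger operators whose potential is smooth,
and analytic only near infinity. We prove that, after almost every small
smooth perturbation, all the resonances near a given energy have width at
least $e^{-(2S+o(1))/h}$, where $S$ is the largest Agmon distance from the
classically allowed region to infinity. Nothing is assumed on the classical
flow or on the resonant states. For a connected well in an island, this gives
the exact exponential rate of every shape resonance. For a fixed smooth
potential and a regular energy, we show that the non-degeneracy condition of
Dalla Venezia and Martinez is necessary and sufficient for this rate, and we
give a sharp quantitative form of the sufficiency.
\end{abstract}

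\maketitle

\noindent{\it Keywords:} Resonances; tunneling; Carleman estimates; random
perturbations.

\noindent{\it Subject classifications:} 35B34; 35P15; 81Q20; 47B80.

\section{Introduction}

Let $P=-h^2\Delta+V(x)$ act on $L^2(\R^n)$, and suppose that, at the energy
$0$, a barrier separates a compact well $U$ from an unbounded non-trapping
region $\M$. The states of the well give rise to shape resonances
$\rho=\rho(h)$, whose widths $|\Im\rho|$ are exponentially small
\cite{CDKS,HeSj} and measure how fast these states decay. If $S_0$ is the
Agmon distance from $U$ to $\M$, one has
\be\label{upper}
\limsup_{h\to0_+}h\ln|\Im\rho|\le-2S_0 ,
\ee
and the problem is to decide when
\be\label{exact}
\lim_{h\to0_+}h\ln|\Im\rho|=-2S_0 .
\ee

Near the bottom of a non-degenerate well, the asymptotics of the width were
found in \cite{HeSj} for analytic potentials and in \cite{FLM} for smooth
ones. For highly excited resonances, (\ref{exact}) holds in dimension one
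\cite{Se}. In any dimension Burq \cite{Bu} proved $|\Im\rho|\ge e^{-C/h}$,
with a constant not identified with an Agmon distance. The closest result to
ours is due to Dalla Venezia and Martinez \cite{DM}, who build on \cite{Ma}.
They obtain (\ref{exact}) when $V$ is globally analytic, $U$ is connected,
the minimal geodesics from $U$ to $\M$ are finite in number, the resonance
comes from an isolated eigenvalue of the well, and the state is not
exponentially small at the feet of these geodesics. This last condition is
called [ND]. An analogue for analytic systems, with a converse, is given in
\cite{MS}. For smooth potentials, Toth and Wu \cite{TW} bound eigenfunctions
from below in a collar of the well, with the Agmon distance multiplied by a
constant $\tau_0\ge1$.

We prove two theorems. The first concerns a fixed smooth potential. At a
regular energy, it shows that (\ref{exact}) is equivalent to [ND], with none
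of the other four hypotheses just listed. Moreover, if the state has size
$e^{-\beta/h}$ at the feet of the geodesics, the exponent in (\ref{exact})
changes by at most $C\beta^{2/3}$, and the power $2/3$ is optimal.

The second theorem removes [ND]. This cannot be done for every potential,
because radial potentials violate (\ref{exact}) when $n\ge2$
(Remark \ref{radial}). We do it for almost every potential. After adding to
$V$ an explicit, arbitrarily small, $h$-independent random smooth function,
(\ref{exact}) holds almost surely for all the shape resonances of a connected
well, with no exceptional values of $h$ or of the energy. The lower bound does
not even require a well or a non-trapping condition. It identifies, for almost
every potential, the constant in Burq's theorem.

Both proofs study the local rate of exponential decay $\Phi$ of the state. A
Carleman weight cannot touch $\Phi$ from below, and the first theorem follows
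by comparing $\Phi$ with weights close to the Agmon distance. For the second,
we show that, almost surely, where a state is small its derivative with
respect to the potential is small too, except in a bounded number of
directions. If the state decayed faster than the Agmon rate, this would force
the resolvent to decay in a way that H\"ormander's non-solvability
construction forbids.

\section{Notations and assumptions}

Throughout, $h$ runs through an arbitrary sequence tending to $0$. We write
$p=\xi^2+V(x)$ and $\B_R=\{|x|<R\}$. The norm $\|\cdot\|$ is that of
$L^2(\R^n)$, $H^k_h$ is the semiclassical Sobolev space, and $\Op$ is the Weyl
quantization.

\medskip
{\bf Assumption 1.} {\it $V\in C^\infty(\R^n;\R)$. For some
$R_0,\delta_0,L>0$, it extends holomorphically to
$\{|\Re x|>R_0,\ |\Im x|<\delta_0|\Re x|\}$ and tends to $-L$ at infinity in
this set.}
\medskip

We fix a compact interval $I\subset(-L,+\infty)$ containing $0$, and any
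$R_1>R_0$ so large that
\be\label{virial}
V<E\quad\text{and}\quad x\cdot\nabla V<2(E-V)
\qquad\text{for } |x|\ge R_1,\ E\in I .
\ee
Let $d_E$ be the pseudo-distance of the metric $(V-E)_+dx^2$. For $E\in I$ we
set
\[
S(E):=\max\big\{d_E(x,\R^n\setminus\B_{R_1})\,;\ V(x)\le E\big\}.
\]
This number does not depend on $R_1$. The next assumption is not needed in
Theorem \ref{generic}.

\medskip
{\bf Assumption 2.} {\it $\{V\le0\}$ is the disjoint union of a non-empty
compact set $U$ and a closed set $\M$. Every trajectory of $H_p$ in
$\{p=0,\ x\in\M\}$ goes to infinity as $t\to\pm\infty$.}
\medskip

It implies that $\nabla V\ne0$ on $\partial\M$. We then write $d=d_0$,
$d_U=d(U,\cdot)$, $d_\M=d(\M,\cdot)$, $S_0=d(U,\M)>0$, and
\[
\mathcal G:=\{0<d_U<S_0,\ d_U+d_\M=S_0\},\qquad
\Gamma:=U\cap\overline{\mathcal G}.
\]
Thus $\mathcal G$ is the union of the minimal geodesics that cross the
barrier, and the compact set $\Gamma\subset\partial U$ consists of their feet.

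\section{Resonances}

Let $F\in C^\infty(\R^n;\R^n)$ vanish on $\B_{R_1+1}$ and be equal to $x$ near
infinity. For small real $\nu$, conjugate $P$ by the unitary change of
variables associated with $x\mapsto x+\nu F(x)$. The result is analytic in
$\nu$, and we denote by $\Pd$ its value at $\nu=ih$. We use the following
standard facts \cite{Hu,HeMa}. For $\Re z$ near $I$ and $\Im z>-ch$, the
operator $\Pd-z:H^2\to L^2$ is Fredholm of index $0$, and the eigenvalues of
$\Pd$ in this region are the resonances of $P$. For $\Im z>0$ the inverse
$\Rd(z)=(\Pd-z)^{-1}$ exists, and
\be\label{cutoff}
\one_{\B_{R_1}}\Rd(z)\one_{\B_{R_1}}
=\one_{\B_{R_1}}(P-z)^{-1}\one_{\B_{R_1}} .
\ee
The operator $\Pd$ is symmetric for the bilinear form $\int uv$. By Taylor's
formula,
\be\label{taylor}
\Pd=P-ihB+h^2B',
\ee
where $B$ and $B'$ are second order semiclassical differential operators,
with bounded coefficients that vanish on $\B_{R_1+1}$. The operator $B$ is
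formally self-adjoint, with principal symbol $b=H_p(F\cdot\xi)$.

Let $A>0$. A sequence $(u,E)$, with $u\in H^2$ and $E$ real and convergent, is
called a {\it state of order $A$} if
\[
\|u\|=e^{o(1)/h},\qquad \|(\Pd-E)u\|\le e^{-(2A-o(1))/h}.
\]
A resonance with $|\Im\rho|\le e^{-2A/h}$ gives such a state, with
$E=\Re\rho$. Replacing $V$ by $V-\lim E$, we may always assume $E\to0$.

The {\it decay rate} of a sequence $u$ with $\|u\|=e^{o(1)/h}$ is the lower
semicontinuous function
\[
\Phi(x):=\sup_{\delta>0}\ \liminf_{h\to0_+}
\big(-h\ln\|u\|_{L^2(|y-x|<\delta)}\big)\in[0,+\infty].
\]
If $K$ is compact, $\varphi$ is continuous and $c>\max_K(\varphi-\Phi)$, a
finite covering gives a neighborhood $K'$ of $K$ such that
\be\label{cover}
\|e^{\varphi/h}u\|_{L^2(K')}=\Oo(e^{c/h}).
\ee
For a state of order $A$, elliptic regularity gives the same bound for
$h\nabla u$ if also $c>\max_K\varphi-2A$.

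For a real smooth $\varphi$, put $q=|\nabla\varphi|^2-V$. We say that
$\varphi$ is a {\it Carleman weight} at $x_0$ if $\nabla\varphi(x_0)\neq0$
and, at this point,
\be\label{horm}
2\varphi''(\xi,\xi)+\nabla\varphi\cdot\nabla q>0
\quad\text{whenever }\xi\perp\nabla\varphi,\ |\xi|^2=q .
\ee
This is H\"ormander's bracket condition for $p(x,\xi+i\nabla\varphi)$. It
implies (see \cite[Chapter 7]{Zw2})
\be\label{carleman}
h^{1/2}\|e^{\varphi/h}w\|\le C\|e^{\varphi/h}(P-z)w\|
\ee
for $w\in H^2$ supported near $x_0$, $h$ and $\Re z$ small, and
$\Im z=\Oo(h)$. The estimate is uniform for compact families of weights.

\begin{lemma}\label{touch}
Let $(u,E)$ be a state of order $A$ with $E\to0$. Suppose that $\Phi-\varphi$
has a local minimum at $x_0\in\B_{R_1}$ and that $\Phi(x_0)<2A$. Then
$\varphi$ is not a Carleman weight at $x_0$.
\end{lemma}

\begin{proof}
Suppose it is. Subtracting $|x-x_0|^4$ and a constant, we may assume that
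$\varphi(x_0)=\Phi(x_0)$ and that $\varphi<\Phi$ at the other points near
$x_0$. Apply (\ref{carleman}) to $\chi u$, where $\chi=1$ near $x_0$ has small
support. By (\ref{cover}), the right-hand side is exponentially small. Hence
$\Phi(x_0)>\varphi(x_0)$, which is absurd.
\end{proof}

\section{Main results}

Under Assumption 2, let $\rho\to0$ be resonances with $\Im\rho=o(h)$, and let
$\Pd u=\rho u$, $\|u\|=1$. We set
\[
\beta:=\sup_{\mathcal W}\ \limsup_{h\to0_+}
\big(-h\ln\|u\|_{L^2(\mathcal W)}\big),
\]
where $\mathcal W$ runs through the neighborhoods of $\Gamma$. Condition [ND]
is the equality $\beta=0$.

\begin{theorem}\label{fixed}
Suppose Assumptions 1 and 2.
\begin{itemize}
\item[(i)] The bound (\ref{upper}) holds, and (\ref{exact}) implies
$\beta=0$.
\item[(ii)] Suppose also that $\nabla V\neq0$ on $\Gamma$. There are
$\beta_0,C>0$, depending only on $V$, such that $\beta\le\beta_0$ implies
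\[
\liminf_{h\to0_+}h\ln|\Im\rho|\ge-2S_0-C\beta^{2/3}.
\]
In particular, (\ref{exact}) holds if and only if $\beta=0$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{DM}, [ND] is imposed on an eigenfunction of the well. Under the gap
condition of that paper, this eigenfunction is exponentially close to a
resonant state near $U$, so the two conditions agree. The bound (\ref{upper})
is classical, and the necessity of [ND] is stated in \cite{DM} without proof.
The condition $\nabla V\ne0$ on $\Gamma$ holds at every regular energy. It is
assumed on all of $\partial U$ in \cite{MS}, but it is not listed in
\cite{DM}, where the step at $\partial U$ is referred to \cite{Ma}. We do not
prove (ii) without it. Theorem \ref{generic} and Corollary \ref{cor} do not
need it.
\end{remark}

\begin{remark}\label{radial}
Let $n\ge2$ and $V=V(|x|)$, with $U=\{|x|\le r_0\}$, $V(0)<0$, and simple
zeros only. Consider resonances with angular momentum $m$, where
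$h^2m^2\to\mu>0$ is small. The radial equation has the potential
$V(r)+\mu r^{-2}+o(1)$, so the one-dimensional WKB method applies (compare
\cite{Se,DJ}). It gives $\lim h\ln|\Im\rho|=-2S_\mu$, where $S_\mu$ is the
integral of $(V+\mu r^{-2})^{1/2}$ across the barrier, and it shows that
$\beta$ is the part of this integral over $r<r_0$. As $\mu\to0$ we get
$S_\mu-S_0\sim c_1\mu$ and $\beta\sim c_2\mu^{3/2}$, with $c_1,c_2>0$. Thus
(\ref{exact}) can fail, and the power $2/3$ cannot be increased.
\end{remark}

We now define the random perturbation. Fix $\eps_*>0$, as small as we wish,
and $g\in C_0^\infty(\B_1)$ with $g\ge0$ and $\int g=1$. For an integer
$l\ge1$, put
\[
\ell_l=l^{-n-2},\qquad
X_l=\{x\in\ell_l\mathbb Z^n\,;\ |x|\le R_1-\ell_l\},\qquad
g_{l,x}=g\Big(\frac{\cdot-x}{\ell_l}\Big).
\]
Let the $\omega_{l,x}$ be independent and uniformly distributed in $[-1,1]$,
and set
\[
W_\omega:=\eps_*\sum_{l\ge1}e^{-\sqrt l}\sum_{x\in X_l}\omega_{l,x}\,g_{l,x}.
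\]
This function does not depend on $h$, is supported in $\overline{\B_{R_1}}$,
and is $\Oo(\eps_*)$ in every $C^k$, uniformly in $\omega$. Let
$P_\omega=P+W_\omega$, and let $S_\omega(E)$ be the quantity $S(E)$ for
$V+W_\omega$.

\begin{theorem}\label{generic}
Suppose Assumption 1. For almost every $\omega$, the following holds for every
$E_0\in I$ and every sequence $h\to0_+$. If $\rho\to E_0$ are resonances of
$P_\omega$, then
\[
\liminf_{h\to0_+}h\ln|\Im\rho|\ge-2S_\omega(E_0).
\]
If $E\to E_0$ are real, then
\[
\limsup_{h\to0_+}h\ln
\big\|\one_{\B_{R_1}}(P_\omega-E-i0)^{-1}\one_{\B_{R_1}}\big\|
\le2S_\omega(E_0).
\]
\end{theorem}

\begin{corollary}\label{cor}
For almost every $\omega$, let $E_0\in I$ be any energy such that
$V+W_\omega-E_0$ satisfies Assumption 2 with a connected well. Then every
sequence of resonances $\rho\to E_0$ with $\Im\rho=o(h)$ satisfies
(\ref{exact}) and [ND].
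\end{corollary}

In particular, the exponent in Theorem \ref{generic} is optimal. When there
is no barrier, $S_\omega(E_0)=0$, and the theorem excludes exponentially
narrow resonances even if the flow has stable trapped orbits.

\section{An estimate in the exterior region}\label{secext}

Let $r\in C^\infty(\R^n;\R)$. We call $\E=\{r\ge0\}$ an {\it exit} if, for
some $\delta>0$, the set $\{r\le\delta\}$ is a compact subset of
$\B_{R_1+1}$, $\nabla r\ne0$ on $\{|r|\le\delta\}$, and there is a real
$k\in C_0^\infty(\R^{2n})$ such that
\be\label{exit}
H_pk+2b\ge\delta\ \text{ on }\{p=0,\ x\in\E\},\qquad
k\,\xi\cdot\nabla r\ge0\ \text{ on }\{|r|\le\delta\}.
\ee

\begin{lemma}\label{exits}
If $R\le R_1$ and the inequalities (\ref{virial}) hold for $E=0$ and
$|x|\ge R$, then $\{|x|\ge R\}$ is an exit. Under Assumption 2, $\M$ is an
exit, for any defining function $r$.
\end{lemma}

\begin{proof}
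In the first case take $r=|x|-R$ away from the origin, and
$k=2\chi_1(\xi)(x-F(x))\cdot\xi$, where $\chi_1\ge0$ equals $1$ on a large
ball. On $\{p=0\}$ we get $H_pk+2b=2(-2V-x\cdot\nabla V)$.

For $\M$ we start from the usual escape function \cite{GM}. Let
$\Sigma=\{p=0,\ x\in\M\}$, and choose $\chi_0\in C_0^\infty(\R^n)$ such that
$H_p(2x\cdot\xi)+\chi_0\ge c>0$ on $\Sigma$. If $x(t)$ is the projection of
the trajectory through $(x,\xi)$, the function
\[
a=\tfrac12\int_0^\infty\big(\chi_0(x(-t))-\chi_0(x(t))\big)\,dt
\]
is smooth and bounded on $\Sigma$, is odd in $\xi$, and satisfies
$H_pa=\chi_0$. Let $k_0\in C_0^\infty$ be an odd extension from $\Sigma$ of
$2(x-F)\cdot\xi+\chi_1(x/T)a$. For large $T$ we have $H_pk_0+2b\ge c/2$ on
$\Sigma$. Now put
\[
k=(1-\chi(r))k_0+\chi(r)\chi_1(\xi)\,\xi\cdot\nabla r ,
\]
where $0\le\chi\le1$ has small support and equals $1$ near $0$. On $\Sigma$,
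near $r=0$, we have $b=0$, $|\xi|^2=\Oo(r)$, $k_0=\Oo(|\xi|)$, and
$H_p(\xi\cdot\nabla r)=-\nabla V\cdot\nabla r+\Oo(r)\ge c'>0$. The term of
$H_pk$ containing $\chi'$ is therefore $\Oo(|r\chi'(r)|)$. A logarithmic
cut-off makes $\sup|s\chi'(s)|$ as small as we wish, and (\ref{exit}) follows.
\end{proof}

\begin{proposition}\label{ext}
Let $\E$ be an exit. There are $\delta_1,c,C>0$ with the following property.
Let $\varphi=f(r)$, where $f$ is smooth and non-decreasing,
$\supp f'\subset(-\delta_1,\delta_1)$, $f(\delta_1)=0$ and
$\||\nabla\varphi|^2\|_{C^1}\le\delta_1$. Put
$\Pd_\varphi=e^{\varphi/h}\Pd e^{-\varphi/h}$. Then, for small $h$, real
$|E|\le\delta_1$, and $v\in H^2$ supported in $\{r>-\delta_1\}$,
\[
c\|v\|_{H^2_h}^2\le Ch^{-2}\|(\Pd_\varphi-E)v\|^2+\la Bv,v\ra .
\]
\end{proposition}

\begin{proof}
Put $p_1=p-|\nabla\varphi|^2-E$ and $p_2=2\xi\cdot\nabla\varphi$, so that
$\Pd_\varphi-E=\Op(p_1+ip_2)-ihB+h^2B'$. Let $G=\Op(1-e^{-k})$. The Weyl
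calculus gives
\[
\Im\la(\Pd_\varphi-E)v,Gv\ra+h\la Bv,v\ra
=\la\Op\big((1-e^{-k})p_2+hs\big)v,v\ra+\Oo(h^2)\|v\|^2_{H^2_h},
\]
where $s=\frac12e^{-k}(H_{p_1}k+2b)$. By (\ref{exit}) we have
$(1-e^{-k})p_2\ge0$. By the Fefferman--Phong inequality
\cite[Section 18.6]{Ho}, this term contributes at least $-\Oo(h^2)\|v\|^2$.

The first inequality in (\ref{exit}) persists, with $\delta/2$, when $|p|$ and
the negative part of $r$ are small. Also $H_{p_1}k=H_pk+\Oo(\delta_1)$. Hence,
if $\delta_1$ is small and $M$ is large,
\[
s+M|p_1+ip_2|^2\ge c_0\la\xi\ra^4\quad\text{on }\{r\ge-2\delta_1\}.
\]
G\aa rding's inequality yields
$\la\Op(s)v,v\ra+M\|(\Pd_\varphi-E)v\|^2\ge\frac{c_0}2\|v\|_{H^2_h}^2$, and we
conclude by the Cauchy--Schwarz inequality.
\end{proof}

By (\ref{taylor}), for real $E$ and $u\in H^2$,
\be\label{flux}
h\la Bu,u\ra=-\Im\la(\Pd-E)u,u\ra+\Oo(h^2)\|u\|^2_{H^2_h(|x|\ge R_1+1)} .
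\ee
Taking $\varphi=0$ in Proposition \ref{ext}, we obtain the non-trapping
estimate
\be\label{nontrap}
\|v\|_{H^2_h}\le Ch^{-1}\|(\Pd-z)v\|
\ee
for $\supp v\subset\{r>-\delta_1\}$, $|\Re z|\le\delta_1$ and $\Im z=o(h)$.
A non-zero weight gives the following lemma of Hopf type. The use of a linear
weight at the boundary of the sea comes from \cite{DM}.

\begin{lemma}\label{hopf}
Let $\E$ be an exit. There is $\eps_0>0$ with the following property. Let
$(u,E)$ be a state of order $A$ with $E\to0$, and let
$m=\min_{\partial\E}\Phi$. If $0<\eps\le\eps_0$ and $m+\eps\le A$, then
\[
\Phi\ge m+\sqrt\eps\,r\quad\text{on }\{0\le r\le\sqrt\eps/2\}.
\]
\end{lemma}

\begin{proof}
Take $f'(s)=\sqrt\eps\,\chi_0(s/\sqrt\eps)$, where
$\chi_0\in C_0^\infty((-1,1);[0,1])$ equals $1$ on $[-\frac12,\frac12]$. Then
$\||\nabla\varphi|^2\|_{C^1}=\Oo(\sqrt\eps)$, $\varphi\le0$, and
$f(0)\ge-\eps$. Apply Proposition \ref{ext} to $v=e^{\varphi/h}\chi u$, where
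$\chi=1$ on $\E$ and $\chi$ is supported close to $\E$. Since $v=u$ on
$\{|x|\ge R_1+1\}$, (\ref{flux}) gives
\[
\la Bv,v\ra\le e^{-(2A-o(1))/h}+\Oo(h)\|v\|^2_{H^2_h}.
\]
Let $\delta>0$. If $\supp\nabla\chi$ is close enough to $\partial\E$,
(\ref{cover}) gives
$\|e^{\varphi/h}[P,\chi]u\|=\Oo(e^{(f(0)-m+\delta)/h})$. As $m-f(0)\le A$, we
get $\|v\|=\Oo(e^{(f(0)-m+2\delta)/h})$. Letting $\delta\to0$, we find
$\Phi\ge m+f(r)-f(0)$ on $\{r>0\}$. On $\{r=0\}$ the claim is the definition
of $m$.
\end{proof}

\section{Agmon estimates and necessity of [ND]}

In this section and the next two, Assumption 2 holds and $u,\rho$ are as in
Theorem \ref{fixed}.

\begin{lemma}\label{agmon}
Let $\psi\le0$ vanish on $\M$ and satisfy $|\psi(x)-\psi(y)|\le d(x,y)$. For
$0<s<S_0$,
\[
\limsup_{h\to0_+}h\ln\Big(\|e^{\psi/h}u\|_{L^2(d_U\ge s)}
+\|u\|_{H^2_h(\M)}\Big)\le\max_{\{d_U=s\}}(\psi-\Phi).
\]
\end{lemma}

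\begin{proof}
For small $\delta>0$, put $\psi_\delta=(1-\delta)\min(\psi+\delta,0)$. This
function vanishes on $\{d_\M\le\delta\}$, and
$|\nabla\psi_\delta|^2\le(1-\delta)V_+$. Let $\chi$ be compactly supported in
$\{d_U>s-\delta,\ d_\M>0\}$ and equal to $1$ on
$\{d_U\ge s,\ d_\M\ge\delta/3\}$. Agmon's identity gives
\[
\|e^{\psi_\delta/h}\chi u\|_{H^1_h}\le Ch^{1/2}
\Big(\|e^{\psi_\delta/h}u\|_{L^2(s-\delta\le d_U\le s)}
+\|u\|_{L^2(d_\M\le\delta/3)}\Big).
\]
On the other hand, (\ref{nontrap}) applied to a cut-off of $u$ gives
\[
\|u\|_{H^2_h(d_\M\le\delta/2)}\le C\|u\|_{H^1_h(\delta/2\le d_\M\le\delta)}
\le C\|e^{\psi_\delta/h}\chi u\|_{H^1_h}.
\]
So the last term of the first inequality can be absorbed. It remains to use
(\ref{cover}) and to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed} (i)]
Take $\psi=\min(d_U-S_0,0)$ and let $s\to0$. We get
$\|u\|_{H^2_h(\M)}\le e^{-(S_0-o(1))/h}$ and
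\be\label{apriori}
\Phi\ge\min(d_U,S_0).
\ee
By (\ref{taylor}), $|\Im\rho|\le Ch\|u\|^2_{H^2_h(\M)}$, whence (\ref{upper}).

Suppose $\beta>0$. Along a subsequence, $\Phi\ge c>0$ on a neighborhood
$\mathcal W$ of $\Gamma$. By compactness, there is $s\in(0,c)$ such that
$\mathcal G\cap\{d_U=s\}\subset\mathcal W$. Then $\Phi+d_\M>S_0$ on the
compact set $\{d_U=s\}$. Indeed, this follows from $\Phi\ge c$ at the points
of $\mathcal G$, and from (\ref{apriori}) at the others. Lemma \ref{agmon}
with $\psi=-d_\M$ now gives $\limsup h\ln|\Im\rho|<-2S_0$ along the
subsequence.
\end{proof}

\section{Propagation across $\partial\M$}

We first recall the form of the Agmon distance near a regular turning point
(compare \cite{HeSj,Ma}).

\begin{lemma}\label{collar}
Suppose $V(x_0)=0$ and $\nabla V(x_0)\ne0$. Near $x_0$ one has
$d(x,\{V\le0\})=\frac23\zeta_+(x)^{3/2}$, where $\zeta$ is smooth,
$\nabla\zeta\ne0$, $\zeta$ has the sign of $V$, and $V=\zeta|\nabla\zeta|^2$
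on $\{\zeta\ge0\}$.
\end{lemma}

\begin{proof}
The Agmon geodesics are the solutions of $\ddot x=\frac12\nabla V(x)$,
$|\dot x|^2=V(x)$. Let $x(t,y)$ be the one that starts at rest from
$y\in\{V=0\}$. It is even in $t$, with
$x(t,y)=y+\frac14t^2\nabla V(y)+\Oo(t^4)$. Its length $\int_0^tV(x)\,dt$ is
odd in $t$ and equals $\frac1{12}t^3|\nabla V(y)|^2+\Oo(t^5)$. By Whitney's
theorem on even functions, $(t^2,y)$ are smooth coordinates on $\{V\ge0\}$
near $x_0$, and the length is $\frac23\zeta^{3/2}$ with $\zeta$ a smooth
defining function.

Now follow a minimizing geodesic from a point close to $x_0$ towards
$\{V\le0\}$. Along it, $V$ and the speed are small. As long as it stays in a
fixed small ball around $x_0$, we have
$\frac{d^2}{dt^2}V=\frac12|\nabla V|^2+V''(\dot x,\dot x)\ge c>0$. So it can
stay there for a short time only, too short to leave the ball. It must
therefore end at rest on $\{V=0\}$, and it is one of the curves $x(t,y)$.
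Hence the distance is $\frac23\zeta^{3/2}$. The last assertion is the eikonal
equation.
\end{proof}

In particular, $d_\M=\frac23\sigma_+^{3/2}$ near $\partial\M$, with $\sigma$
smooth. We fix a small $\tau\in(0,1)$ such that this holds on the collar
$\{0\le\sigma\le\tau\}$ and $\frac23\tau^{3/2}<S_0$. We regard $\M$ as an exit
with $r=-\sigma$ near $\partial\M$. Until the end of the next section we
assume that, along a subsequence and for some small $\eps>0$,
\be\label{narrow}
|\Im\rho|\le e^{-2(S_0+3\eps)/h}.
\ee
Then $(u,\Re\rho)$ is a state of order $A=S_0+3\eps$. All the constants below
are independent of $\eps$.

\begin{proposition}\label{shore}
There is $c_1>0$ such that $\Phi\ge S_0-d_\M+c_1\eps$ on
$\{0\le\sigma\le\tau/2\}$.
\end{proposition}

\begin{proof}
Let $\varphi=-f(\sigma)$, where $f(0)=0$ and
$f'(\sigma)=(\sigma+\eps e^{-\lambda\sigma})^{1/2}$. On the collar,
$q=\eps e^{-\lambda\sigma}|\nabla\sigma|^2$, so that
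\[
\nabla\varphi\cdot\nabla q=f'q\,\big(\lambda|\nabla\sigma|^2+\Oo(1)\big).
\]
For $\xi$ as in (\ref{horm}) we have
$\varphi''(\xi,\xi)=-f'\sigma''(\xi,\xi)=\Oo(f'q)$. We can thus fix $\lambda$
so that $\varphi$ is a Carleman weight on the closed collar, for every $\eps$.

Put $\delta(\sigma)=f(\sigma)-\frac23\sigma^{3/2}$. This function increases,
$\delta(\tau)\le\eps$, and $\delta(\tau)-\delta(\tau/2)\ge c_1\eps$. It is
therefore enough to prove that $\Phi+f(\sigma)\ge S_0+\delta(\tau)$ on the
collar. On $\{\sigma=\tau\}$ this follows from (\ref{apriori}). Suppose that
the minimum of $\Phi+f(\sigma)$ over the collar is smaller, and let $x_0$ be a
point where it is attained.

If $\sigma(x_0)>0$, Lemma \ref{touch} gives a contradiction. If
$\sigma(x_0)=0$, then $\Phi(x_0)=m:=\min_{\partial\M}\Phi$, and $m+2\eps\le A$.
Lemma \ref{hopf} gives $\Phi\ge m+\sqrt{2\eps}\,|\sigma|$ for small
$\sigma\le0$. Since $f'(0)=\sqrt\eps$, the point $x_0$ is a minimum of
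$\Phi-\varphi$ in a full neighborhood, and Lemma \ref{touch} applies again.
\end{proof}

\section{Propagation up to the well}

We now suppose that $\nabla V\ne0$ on $\Gamma$.

\begin{proposition}\label{foot}
Under (\ref{narrow}) with $\eps$ small, one has $\Phi\ge c\,\eps^{3/2}$ on
$\Gamma$, for some constant $c>0$.
\end{proposition}

\begin{proof}
Let $x_0\in\Gamma$, and let $\gamma$ be the geodesic that starts at rest from
$x_0$. By the proof of Lemma \ref{collar}, it is a limit of geodesics
contained in $\mathcal G$, so it is a minimal geodesic from $U$ to $\M$. Let
$x_1$ be its point where $\sigma=\tau/4$. Since $\gamma$ minimizes beyond
$x_1$, it has no cut point up to $x_1$ relative to a level set $\{d_U=s\}$
with $s$ small. Hence $d_U$ is smooth near the arc $(x_0,x_1]$.

Together with Lemma \ref{collar}, this gives $d_U=\frac23\zeta_+^{3/2}$ near
the closed arc $[x_0,x_1]$, with $\zeta$ smooth and $a:=|\nabla\zeta|^2>0$.
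Moreover $V=a\zeta+V_0$, where $V_0$ is smooth and vanishes for $\zeta\ge0$.
Choose coordinates $y\in\R^{n-1}$ that are constant along the flow of
$\nabla\zeta$ and vanish on $\gamma$. For small $\delta,\eps'>0$, consider the
tube
\[
T=\{-\eps'/2\le\zeta\le\zeta_1,\ |y|\le\delta\},\qquad\zeta_1=\zeta(x_1).
\]
By (\ref{apriori}), $\Phi\ge d_U$ on $T$. The function $d_U+d_\M-S_0$ is
smooth near $x_1$, non-negative, and zero on $\gamma$. So Proposition
\ref{shore} gives
\be\label{face}
\Phi\ge d_U+c_1\eps-C_1|y|^2\quad\text{on }T\cap\{\zeta=\zeta_1\}.
\ee

We use the weight $\varphi=f(\zeta)-\kappa|y|^2$, where
\[
f(-\eps'/2)=0,\qquad f'(\zeta)=(\zeta+\eps'e^{\lambda w})^{1/2},\qquad
w=(\zeta+\eps')^{1/2}.
\]
Note that $f'\ge w$, $f''\ge0$, and $f(\zeta)-d_U\le C_\lambda\eps'$ for some
$C_\lambda\ge1$. We take $\kappa=1/C_\lambda$, and then $\eps'=c_2\eps$ with
$c_2$ so small that $C_\lambda\eps'(1+C_1/\kappa)\le c_1\eps$. The constant
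$\lambda$ is fixed below.

We claim that $\Phi\ge\varphi$ on $T$. Otherwise $\Phi-\varphi$ has a negative
minimum, at some point $x$. Since $\Phi\ge d_U$, we have
\be\label{close}
\kappa|y(x)|^2<C_\lambda\eps' .
\ee
For small $\eps$, the point $x$ is thus not on $\{|y|=\delta\}$. It is not on
$\{\zeta=-\eps'/2\}$, where $\varphi\le0$. By (\ref{face}) and (\ref{close}),
it is not on $\{\zeta=\zeta_1\}$ either. So $x$ is an interior point.

Since $\nabla\zeta\cdot\nabla y=0$, we have $q=q_1+q_2-V_0$, where
\[
q_1=a\eps'e^{\lambda w},\qquad q_2=\kappa^2\big|\nabla|y|^2\big|^2 .
\]
In the following estimates, taken at $x$, the constants do not depend on
$\lambda$ once $\eps$ is small. First,
\[
\nabla\varphi\cdot\nabla q_1=q_1\Big(\frac{\lambda af'}{2w}+\Oo(1)\Big)
\ge q_1\Big(\frac{\lambda a}2-C\Big).
\]
Next, $\nabla\varphi\cdot\nabla y=\Oo(|y|)$. So $q_2$ and
$\nabla\varphi\cdot\nabla q_2$ are $\Oo(\kappa^2|y|^2)$, which is $\Oo(q_1)$
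by (\ref{close}). The terms $V_0$ and $\nabla V_0$ are $\Oo(q_1)$ too. Finally
$f''\ge0$ gives $\varphi''\ge-C$, hence $\varphi''(\xi,\xi)\ge-Cq_1$ when
$|\xi|^2=q$. For a large $\lambda$, the function $\varphi$ is therefore a
Carleman weight at $x$. As $\Phi(x)<\varphi(x)<2A$, this contradicts Lemma
\ref{touch}.

The claim gives $\Phi(x_0)\ge f(0)\ge(\eps'/2)^{3/2}$. The constants are
uniform in $x_0$ because $\Gamma$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed} (ii)]
By Proposition \ref{foot} and (\ref{cover}), if (\ref{narrow}) holds along a
subsequence, then $\beta\ge c\eps^{3/2}$. So, when $\beta$ is small,
(\ref{narrow}) fails for all small $h$ as soon as $\eps>(\beta/c)^{2/3}$.
\end{proof}

\section{Random perturbations}

From now on only Assumption 1 is made. We write $V,P,\Pd,\Rd$ for the objects
attached to $V+W_\omega$. We enlarge $I$ slightly, keeping (\ref{virial}), so
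that all the energies considered lie in $I$. The functions $W_\omega$ are
bounded in $C^\infty$ and vanish outside $\B_{R_1}$. So there is $R<R_1$ such
that (\ref{virial}) holds for $|x|\ge R$ and all $\omega$. By Lemma
\ref{exits}, $\{|x|\ge R\}$ is an exit for $V-E$, and the estimates of Section
\ref{secext} are uniform in $\omega$ and $E\in I$.

Let $h\in[\frac1{l+1},\frac1l]$, and abbreviate $\ell=\ell_l$ and
$g_x=g_{l,x}$. Put $\tilde u=\chi_1(hD)u$, where $\chi_1\in C_0^\infty$ equals
$1$ on a large ball.

\begin{lemma}\label{basic}
The following holds for small $h$, uniformly in $\omega$, $\Re z\in I$ and
$0\le\Im z\le h^2$. One has $\|\Rd(z)\|\le C/\Im z$ if $\Im z>0$, and
\be\label{inside}
\|u\|\le C\|u\|_{L^2(\B_R)}+Ch^{-1}\|(\Pd-z)u\|,
\ee
\be\label{freq}
\|u-\tilde u\|\le C\|(\Pd-z)u\|+\Oo(h^\infty)\|u\|,\qquad
\ell\,\|\nabla\tilde u\|_{L^\infty}\le Ch\|u\| .
\ee
A subspace on which $\|(\Pd-z)u\|\le h^2\|u\|$ has dimension $\Oo(h^{-n})$,
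and its elements satisfy $\|u\|\le C\max_{X_l}|\tilde u|$.
\end{lemma}

\begin{proof}
For (\ref{inside}), apply (\ref{nontrap}) to a cut-off of $u$, and bound the
commutator by interior elliptic estimates. Using (\ref{inside}) for $\Rd$, and
then for its transpose, which is again $\Rd$, we get
\[
\|\Rd\|\le C\|\one_{\B_R}\Rd\one_{\B_R}\|+Ch^{-1}\le C/\Im z
\]
by (\ref{cutoff}). The bounds (\ref{freq}) follow from ellipticity for large
$|\xi|$ and from Bernstein's inequality
$\|\nabla\tilde u\|_{L^\infty}\le Ch^{-1-n/2}\|u\|$. On a subspace as in the
statement, we deduce $\|u\|\le C\|\tilde u\|_{L^2(\B_R)}$. The two last
assertions follow from (\ref{freq}) and from the fact that
$\one_{\B_R}\chi_1(hD)$ has Hilbert--Schmidt norm $\Oo(h^{-n/2})$.
\end{proof}

Given distinct points $x_1,\dots,x_K\in X_l$ and $t\in\R^K$, we write
$g_t=\sum t_jg_{x_j}$. The derivative of $\Rd$ in the direction $g_t$ is
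$-\Rd g_t\Rd$. The next lemma is our only probabilistic input. It says that a
linear function of $\Rd$ is very unlikely to be small while its differential
is large in many directions. Degree bounds of this kind are familiar from the
semi-algebraic methods of \cite{Bo}.

\begin{lemma}\label{proba}
Let $C_0,\kappa>0$, let $J\le K$ be integers, and let $l\ge l_0(C_0,\kappa,K)$.
Fix $h\in[\frac1{l+1},\frac1l]$, distinct points $x_1,\dots,x_K\in X_l$, and
$z$ with $\Re z\in I$ and $e^{-C_0l}\le\Im z\le h^2$. Let $\Lambda$ be a linear
map, of norm at most $e^{C_0l}$, from the bounded operators on $L^2$ to a
normed space. Then the event
\[
\|\Lambda(\Rd)\|\le1,\qquad
\|\Lambda(\Rd g_s\Rd)\|\ge e^{\kappa/h}|s|\ \text{ for all $s$ in some
$J$-dimensional subspace of $\R^K$},
\]
where $\Rd=\Rd(z)$, has probability at most $e^{-J\kappa l/2}$.
\end{lemma}

\begin{proof}
We condition on all the variables except the $\omega_{l,x_j}$. Then
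$\Pd-z=T_0+g_t$, where $t$ is uniformly distributed in $[-a,a]^K$ and
$a=\eps_*e^{-\sqrt l}$. Below, $C$ may depend on $K$ and $C_0$.

{\it Rational approximation.} Write $T_0=\mathcal U|T_0|$ with $\mathcal U$
unitary, and put $\Pi=\mathcal U\one_{[0,h^2]}(|T_0|)$. By Lemma \ref{basic},
$\Pi$ has rank $\Oo(l^n)$. Also $\|(T_0+\Pi)^{-1}\|\le h^{-2}$, so
$T(t)=(T_0+\Pi+g_t)^{-1}$ is given by a Neumann series of ratio at most $1/2$.
We have
\[
\Rd=(1-T\Pi)^{-1}T,\qquad(1-T\Pi)^{-1}=1+\Rd\Pi=\Oo(e^{C_0l}).
\]
Let $T_1(t)$ be the sum of the first $l^2$ terms of the series, and set
$Q(t)=\Lambda\big((1-T_1\Pi)^{-1}T_1\big)$. Then $Q-\Lambda(\Rd)$ is
$\Oo(e^{Cl}2^{-l^2})$ in $C^1$ on the cube. By Cramer's rule, $Q$ is the
quotient of a vector-valued polynomial by the positive polynomial
$|\det(1-T_1\Pi)|^2$, and both have degree at most $l^C$. In particular $Q$
takes its values in a real subspace of dimension $N\le l^C$. An Auerbach basis
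gives coordinates on this subspace with
$\max|y_i|\le\|y\|\le N\max|y_i|$.

{\it Counting.} On the event considered, the coordinates of $Q(t)$ lie in
$[-2,2]$, and the $J$-th singular value of the Jacobian matrix is at least
$e^{\kappa/h}/(2N)$. By the Cauchy--Binet formula, one of its $J\times J$
minors has modulus at least $l^{-C}e^{J\kappa/h}$. There are at most $l^C$
minors. Fix one, and freeze the $K-J$ variables that it does not involve. We
obtain a rational map from $[-a,a]^J$ to $\R^J$. By B\'ezout's theorem, each
value has at most $l^C$ regular preimages. By the area formula, the set where
this map lies in $[-2,2]^J$ and has Jacobian at least $l^{-C}e^{J\kappa/h}$ in
modulus has measure at most $l^{C'}e^{-J\kappa/h}$. Summing over the minors,
we bound the probability by $l^{C''}a^{-J}e^{-J\kappa/h}$, which is at most
$e^{-J\kappa l/2}$ for large $l$.
\end{proof}

Since $J$ can be large, we can afford a union bound over an exponentially fine
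net. For rational $A>0$, let $\mathcal N_l(A)$ be an $e^{-(2A+1)l}$-dense
subset of $[\frac1{l+1},\frac1l]\times I$ with $\Oo(e^{(4A+2)l})$ elements.
For $(h,E)\in\mathcal N_l(A)$ we put
\[
\eta=e^{-2A/h},\qquad z=E+i\eta,\qquad\Rd=\Rd(z).
\]

\begin{proposition}\label{as}
Almost surely, the following holds. Let $A$ and $\kappa$ be rational, with
$0<\kappa<A$, and let $J$ be an integer with $J\kappa>6(4A+3)$. Let
$D\subset\B_{R_1}$ be a ball with rational center and radius, and let $\psi_1$
be a polynomial with rational coefficients. Then, for all large $l$ and all
$(h,E)\in\mathcal N_l(A)$:
\begin{itemize}
\item[(a)] $\|\Rd f\|\le e^{\kappa/h}\|f\|$ on a subspace of $L^2$ of complex
codimension less than $J$.
\item[(b)] Let $x\in X_l$ and $u=\eta\Rd g_x$, and let
$x_1,\dots,x_{3J}\in X_l$ be distinct. If
$\|e^{\psi_1/h}u\|_{L^2(D)}\le1$, then
\[
\|e^{\psi_1/h}\Rd(g_tu)\|_{L^2(D)}\le e^{\kappa/h}|t|
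\]
for $t$ in a subspace of $\R^{3J}$ of codimension less than $J$.
\end{itemize}
\end{proposition}

\begin{proof}
There are countably many choices of $(A,\kappa,J,D,\psi_1)$, and polynomially
many choices of the points in $X_l$. By the Borel--Cantelli lemma, it suffices
to show that a failure of (a) or (b) implies one of the events of Lemma
\ref{proba}, with $\kappa/3$ or $\kappa$ as exponent.

For (b), take $\Lambda(T)=\eta e^{\psi_1/h}\one_DTg_x$ and use the min-max
principle.

If (a) fails, the spectral theorem for $|\Pd-z|$ gives a $J$-dimensional space
$\mathcal F$ on which $\|(\Pd-E)u\|\le2e^{-\kappa/h}\|u\|$. Put
$\eta_1=e^{-\kappa/2h}$ and $\Rd_1=\Rd(E+i\eta_1)$. Since
$\|\Rd_1\|\le C/\eta_1$, we have
\[
-i\eta_1\Rd_1u=u+\Oo(\eta_1\|u\|),\qquad u\in\mathcal F .
\]
By Lemma \ref{basic}, the map $u\mapsto\tilde u|_{X_l}$ is injective on
$\mathcal F$. Choose $x_1,\dots,x_J\in X_l$ that maximize the modulus of the
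determinant of the functionals $u\mapsto\tilde u(x_j)$. By Cramer's rule, the
basis $(u_i)$ with $\tilde u_i(x_j)=\delta_{ij}$ satisfies
$\max_{X_l}|\tilde u_i|\le1$, hence $\|u_i\|\le C$. From (\ref{freq}) we get
$\int g_{x_j}u_i^2=\ell^n(\delta_{ij}+o(1))$. By the symmetry of $\Rd_1$,
\[
\int u_i\,\Rd_1g_t\Rd_1u_i=\int g_t\,(\Rd_1u_i)^2
=-\eta_1^{-2}\ell^n\big(t_i+o(|t|)\big).
\]
Thus $\|\Rd_1g_t\Rd_1\|\ge c\,\ell^n\eta_1^{-2}|t|$ for all $t\in\R^J$. This
implies the event of Lemma \ref{proba} for $\Lambda(T)=\eta_1T/C$, $K=J$ and
the exponent $\kappa/3$.
\end{proof}

Part (a) is an estimate of Minami type; see \cite{Mi}, and \cite{DE} for
continuous models.

\section{Completion of the proof of Theorem \ref{generic}}

Fix $\omega$ as in Proposition \ref{as}, and $E_0\in I$. We show that there is
no state of order $A'>S_\omega(E_0)$ whose energy tends to $E_0$. This gives
the bound on the widths. It also gives the resolvent bound, by (\ref{cutoff})
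and because $\Pd-E$ has index $0$.

Suppose that such a state $u_0$ exists, and normalize it by $\|u_0\|=1$. Pick
a rational $A$ with $S_\omega(E_0)<A<A'$. We move $(h,E)$ to a nearest point
of $\mathcal N_l(A)$, where $l=\lfloor1/h\rfloor$. This changes $\Pd-E$ by
$\Oo(le^{-(2A+1)l})$ as an operator from $H^2_h$ to $L^2$. So
$\|(\Pd-E)u_0\|\le\eta e^{-c/h}$ for some $c>0$, and therefore
$-i\eta\Rd u_0=u_0+\Oo(e^{-c/h})$. By Lemma \ref{basic}, there is $x\in X_l$
with $|\int g_xu_0|\ge c\,\ell^n$. By the symmetry of $\Rd$, the function
\[
u:=\eta\Rd g_x
\]
satisfies $c\,\ell^n\le\|u\|\le C$. Hence $(u,E)$ is a state of order $A$. Let
$\Phi$ be its decay rate. We shift the energy so that $E_0=0$.

\begin{proposition}\label{gradient}
Let $\psi$ be smooth. If $\Phi-\psi$ has a local minimum at $x_0\in\B_{R_1}$
and $\Phi(x_0)<A$, then $|\nabla\psi(x_0)|^2\le V_+(x_0)$.
\end{proposition}

\begin{proof}
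Suppose not. If $n=1$, condition (\ref{horm}) is void for $\psi$, and Lemma
\ref{touch} gives a contradiction. So let $n\ge2$. We may assume that
$\psi(x_0)=\Phi(x_0)$ and that $\psi<\Phi$ at the other points near $x_0$.

{\it Step 1: choice of the weights.} Fix $0<\tau_1<\tau_2<1$ with
$\tau_1^2|\nabla\psi(x_0)|^2>V_+(x_0)$. For $\tau\in[\tau_1,\tau_2]$, and for
points $x_h\to x_0$ to be chosen below, put
\[
\psi_h=\psi-\psi(x_h),\qquad
\varphi=\tau\psi_h+\lambda\psi_h^2-|x-x_h|^2 .
\]
At $x_h$, the left-hand side of (\ref{horm}) is
$4\lambda\tau^2|\nabla\psi|^4+\Oo(1)$. We fix $\lambda$ so that it is at least
$1$. We then fix a rational ball $D\ni x_0$, so small that (\ref{carleman})
holds in $D$ for all these weights, that $\psi\le\Phi$ and $\psi<A$ near
$\overline D$, and that
\be\label{below}
\varphi\le(\psi_h)_+-|x-x_h|^2\quad\text{on }D .
\ee
Let $\chi\in C_0^\infty(D)$ equal $1$ near $x_0$. Choose a rational
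$\kappa\in(0,A)$ with $5\kappa<\operatorname{dist}(x_0,\supp\nabla\chi)^2$.
Take $J$ as in Proposition \ref{as}, and a rational polynomial $\psi_1$ with
$\psi-2\kappa\le\psi_1\le\psi-\kappa$ on $D$. By (\ref{cover}),
$\|e^{\psi_1/h}u\|_{L^2(D)}\le1$ for small $h$.

{\it Step 2: a solution that decays too fast.} Let $x_h$ be a point where
$e^{\psi/h}|u|$ attains its maximum over $\overline D$. We have
$(P-z)u=\eta g_x$ in $\B_{R_1}$, so elliptic estimates at the scale $h$ bound
$u$ pointwise by its local $L^2$ norms and by $\eta$. Since
$\Phi(x_0)=\psi(x_0)$ and the contact is strict, there is a subsequence along
which
\be\label{size}
e^{\psi(x_h)/h}|u(x_h)|=e^{o(1)/h},\qquad x_h\to x_0 .
\ee
In particular $\eta=o(|u(x_h)|)$. By maximality and the same elliptic
estimates, $|u|+h|\nabla u|\le C|u(x_h)|$ on $\{|x-x_h|\le h\}$.

Put $y_j=jc_0\nabla\psi(x_0)$ for $1\le j\le3J$, and let $x_j\in X_l$ be
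within $\Oo(\ell)$ of $x_h+hy_j$. If $c_0>0$ is small, we may extract a
subsequence such that $u/u(x_h)=\alpha_j+o(1)$ on $\supp g_{x_j}$, with
$\alpha_j\ne0$. For $t\in\R^{3J}$, set
\[
f=g_tu/u(x_h),\qquad w=\Rd f .
\]
Parts (a) and (b) of Proposition \ref{as} impose fewer than $2J+J$ real linear
conditions on $t$. So some unit vector $t=t(h)$ satisfies both, and we may
assume that $t(h)\to t^*$. By (a), $\|w\|\le Ce^{\kappa/h}$. By (b) and
(\ref{size}), $\|e^{\psi_h/h}w\|_{L^2(D)}\le e^{4\kappa/h}$. Hence
\[
\|e^{(\psi_h)_+/h}w\|_{L^2(D)}\le2e^{4\kappa/h}.
\]
By (\ref{below}), the choice of $\kappa$ and interior elliptic estimates,
$e^{\varphi/h}[P,\chi]w$ is exponentially small. Also
$\|e^{\varphi/h}f\|=\Oo(1)$, because $\varphi=\Oo(h)$ on $\supp f$. Thus
(\ref{carleman}) gives, for each $\tau\in[\tau_1,\tau_2]$,
\be\label{poly}
\|e^{\varphi/h}\chi w\|=\Oo(h^{-1/2}).
\ee

{\it Step 3: a test function.} We use H\"ormander's construction of
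approximate null solutions, in its semiclassical form (see \cite{Zw1}). Put
$\nu=\nabla\varphi(x_h)=\tau\nabla\psi(x_h)$. Choose $\xi\perp\nu$ with
$|\xi|^2=|\nu|^2+E-V(x_h)$; this quantity is bounded from below by the choice
of $\tau_1$. We look for a polynomial $\Theta$ such that
$(\nabla\Theta)^2+V-E$ vanishes to high order at $x_h$, with
\[
\Theta(x_h)=0,\qquad\nabla\Theta(x_h)=\xi-i\nu,\qquad
\Theta''(x_h)=X+iY,\qquad Y=\mu\,\mathrm{Id}-\varphi''(x_h).
\]
The equation holds at order $0$. At order $1$ it reads
\[
X\xi=-Y\nu-\tfrac12\nabla V,\qquad X\nu=Y\xi .
\]
A real symmetric solution $X$ exists if and only if
$Y(\xi,\xi)+Y(\nu,\nu)+\frac12\nu\cdot\nabla V=0$. This says that
$2\mu(|\xi|^2+|\nu|^2)$ equals the left-hand side of (\ref{horm}), so it
defines a number $\mu\ge c>0$. The operator $(\xi-i\nu)\cdot\nabla$ maps the
homogeneous polynomials of each degree onto those of the degree below. We can
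therefore solve the eikonal equation, and then the transport equations, to any
finite order at $x_h$, with bounded coefficients.

Near $x_h$ we have $\Im\Theta+\varphi\ge c|x-x_h|^2$. After a cut-off, we
obtain for any $N$ a function $v=ae^{i\Theta/h}$, supported in $\{\chi=1\}$,
with $a(x_h)=1+\Oo(h)$ and
\[
\|e^{-\varphi/h}(P-z)v\|=\Oo(h^N).
\]

{\it Step 4: conclusion.} By (\ref{poly}), for large $N$,
\[
\int fv=\int\chi w\,(P-z)v=\Oo(h^{N-1/2})=o(\ell^n).
\]
On $\supp g_{x_j}$ we have $v=e^{(i\xi+\nu)\cdot y_j}+o(1)$, and
$\xi\cdot y_j\to0$. Dividing by $\ell^n$ and letting $h\to0_+$, we get
\[
\sum_{j=1}^{3J}t_j^*\,\alpha_j\,e^{j\tau c_0|\nabla\psi(x_0)|^2}=0
\qquad\text{for all }\tau\in[\tau_1,\tau_2].
\]
These exponentials are linearly independent and $\alpha_j\neq0$. So $t^*=0$,
which contradicts $|t^*|=1$.
\end{proof}

We deduce a reverse Agmon estimate for $\Phi_A:=\min(\Phi,A)$. The conclusion
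of Proposition \ref{gradient} holds at every local minimum of $\Phi_A-\psi$ in
$\B_{R_1}$. Indeed, if $\Phi\ge A$ at such a point, then $\psi$ has a local
maximum there. Let $x\in\B_{R_1}$, and suppose that $\sqrt{V_+}<c$ on the ball
$\{|y-x|\le2\delta\}\subset\B_{R_1}$. Choose a smooth $f$ on $[0,2\delta)$
with $f(s)=cs$ on $[0,\delta]$, $f'\ge c$, and $f(s)\to\infty$ as
$s\to2\delta$. The function $y\mapsto\Phi_A(y)+f(|y-x|)$ attains its minimum,
and it can only do so at $y=x$. So $\Phi_A(x)\le\Phi_A(y)+c|x-y|$ for
$|x-y|\le\delta$. It follows that
\be\label{lip}
|\Phi_A(x)-\Phi_A(y)|\le\int_\gamma\sqrt{V_+}\,|dx|
\ee
for every path $\gamma$ from $x$ to $y$ in $\B_{R_1}$.

By (\ref{inside}), $\|u\|_{L^2(\B_R)}\ge c\|u\|$. By ellipticity, the norm of
$u$ on a compact subset of $\{V>0\}$ is $o(\|u\|)$. So there is a point
$x_*\in\overline{\B_R}$ with $V(x_*)\le0$ and $\Phi(x_*)=0$. From (\ref{lip})
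we get
\[
m:=\min_{|x|=R}\Phi\le S_\omega(E_0)<A .
\]
Since $V<0$ near $\{|x|=R\}$, (\ref{lip}) also shows that $\Phi=m$ near a
point of this sphere. But Lemma \ref{hopf}, applied to the exit
$\{|x|\ge R\}$, gives $\Phi>m$ just outside the sphere. This contradiction
proves Theorem \ref{generic}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
We take $E_0=0$. By Theorems \ref{generic} and \ref{fixed} (i), it is enough
to check that $S_\omega(0)=S_0$. Every point of $\M$ is joined to infinity by
a trajectory contained in $\M$. Hence $S_\omega(0)=\max_Ud_\M$, while
$S_0=\min_Ud_\M$. Since $U$ is connected, $d_\M(U)$ is an interval, and we
show that it has measure zero.

As in the proof of Sard's theorem, we prove by induction on $\dim Z$ that
$d_\M(Z\cap\{V\le0\})$ has measure zero for every submanifold $Z$ of $\R^n$.
This is clear if $\dim Z=0$. On $Z\cap\{V<0\}$ the function $d_\M$ is locally
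constant. At the points $x$ where $V|_Z$ vanishes to infinite order, we have
$d_\M(y)-d_\M(x)=\Oo(|x-y|^\infty)$ for $y\in Z$, locally uniformly, so the
image of these points has measure zero. The other zeros of $V|_Z$ lie in
countably many hypersurfaces of $Z$, to which the induction hypothesis
applies.
\end{proof}

\end{document}
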